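\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\EF}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A Paley--Wiener Theorem for the Response of\\
Interacting Lattice Systems at Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avron and Kons showed that the response of a bounded Hamiltonian is an entire
function of the inverse driving field $\tau$. They left open the case of
infinitely many interacting particles. We determine, in every dimension $d$,
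exactly which functions are responses of lattice systems with bounded
interactions of finite range. For $d\ge2$ they are the bounded real functions
that extend holomorphically, with at most exponential growth, to a region
$|\imag\tau|<c(1+|\real\tau|)^{1-d}$. Hence interactions of this kind produce no
phase transition at finite field and fixed scaled time. They do allow the
singularity at zero field to be non-isolated, with arbitrarily placed poles
outside such a region.
\end{abstract}

\section{Introduction}

Which functions of the driving field can be the response of a quantum system?
The question comes from the breakdown of the quantum Hall effect, where one
wants to know whether the current can be singular at a non-zero field.

Avron and Kons \cite{AK} identified the field $\EF$ with the inverse of a time
scale $\tau$. Their main theorem says that, for a bounded Hamiltonian and at
fixed scaled time, the expectation of a bounded observable is entire in $\tau$.
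Unless it is constant, it therefore has an isolated essential singularity at
$\EF=0$. Boundedness excludes infinitely many interacting electrons, and they
list such systems among the remaining candidates for a transition.

Much has been learned about infinite systems. If the Hamiltonian does not depend
on time, a local observable evolves analytically in a strip; see for example
\cite{WA}. The evolution is entire in one dimension, by a theorem of Araki
\cite{Araki}, and Bouch \cite{Bouch} showed that it can blow up at finite
imaginary time in two. For driven interacting fermions, Bru and de Siqueira
Pedra \cite{BP} proved that the response at fixed time is a Gevrey function of
the amplitude of the drive, analytic if $d=1$. Kuwahara \cite{Kuwahara} bounded
the part of an evolved observable that acts on many sites. McDonough, Yin, Lucas
and Zhang \cite{MYLZ} showed that the part which fills a large volume $V$ at
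time $t$ is exponentially small in $V/t^{d-1}$. The adiabatic expansion of the
interacting Hall current is treated in \cite{KS,MT}.

These results give properties that a response must have, or single examples. We
give conditions that are necessary and sufficient. Their necessity extends the
theorem of \cite{AK} to interacting systems. That half is close to
\cite{Araki} for $d=1$ and to \cite{MYLZ} for $d\ge2$, and we give a short
direct proof. The main work is the converse: \emph{every} function that
satisfies the conditions is exactly the response of one spin system, for all
values of the field at once. So no further restriction on the dependence on the
field holds at this level of generality.

In section \ref{sec:setting} we state the theorem. In section \ref{sec:bounded}
we treat bounded Hamiltonians, and in section \ref{sec:direct} we prove
analyticity for infinite systems. In section \ref{sec:clusters} we construct a
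model in which a local observable grows into large clusters with computable
amplitudes. In section \ref{sec:decay} we use it to realize all admissible
functions that decay at weak fields. In section \ref{sec:nodecay} we remove the
assumption of decay. This last step uses rapidly varying drives, and in section
\ref{sec:smooth} we show that they cannot be avoided.

\section{Driven Lattice Systems and Their Response}\label{sec:setting}

Each site $z\in\Z^d$ carries the same finite dimensional Hilbert space.
Distances are measured in the maximum norm. A \emph{system} consists of a
Hamiltonian $H(s)=\sum_z h_z(s)$, $0\le s\le1$, a self-adjoint local observable
$I$, and a state $\omega$, none of which depends on $\tau$. The term $h_z(s)$ is
self-adjoint and measurable in $s$. It acts within a fixed distance $\rho$ of
its centre $z$, and $\norm{h_z(s)}\le J$. We take $\rho$ to be a positive integer
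so large that $I$ acts within distance $\rho$ of the origin. The system is
\emph{smooth} if every $s$-derivative of $h_z$ exists and is bounded uniformly
in $s$ and $z$.

For finite $Y\subset\Z^d$ let
\begin{equation}\label{eq:schr}
 i\,\partial_sU_Y(s)=\tau\sum_{z\in Y}h_z(s)\,U_Y(s),\qquad U_Y(0)=1,\qquad
 f_Y(\tau)=\omega\big(U_Y(1)^{-1}I\,U_Y(1)\big).
\end{equation}
For real $\tau$ the evolved observable has a norm limit $I_\tau$ as
$Y\uparrow\Z^d$ \cite{LR,NSY}. The \emph{response} is $f(\tau)=\omega(I_\tau)$,
and the field is $\EF=1/\tau$. By $d=0$ we mean the setting of \cite{AK}: a
single site, with a Hilbert space of any dimension and bounded $H$ and $I$.
Responses form a real vector space, since one can stack independent systems and
add their observables.

Write $\langle x\rangle=(1+x^2)^{1/2}$ and
\[
 \Omega_c=\{x+iy:\ |y|<c\langle x\rangle^{1-d}\}.
\]
Let $\CC_d$ be the set of bounded functions $f:\R\to\R$ which, for some $c,C>0$,
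have a holomorphic extension
\begin{equation}\label{eq:classes}
\begin{array}{lll}
 d=0: & \text{to }\mathbb{C}, & |f(\tau)|\le Ce^{C|\tau|};\\[2pt]
 d=1: & \text{to }\mathbb{C}, & |f(\tau)|\le C\exp\big(C|\tau|e^{C|\imag\tau|}\big);\\[2pt]
 d\ge2: & \text{to }\Omega_c, & |f(\tau)|\le Ce^{C|\tau|}.
\end{array}
\end{equation}

\begin{thm}\label{thm:main}
Let $d\ge0$. A function $f:\R\to\R$ is the response of a $d$-dimensional system
if and only if $f\in\CC_d$. If $d\ge1$ and $f\in\CC_d$ is $O(|\tau|^{-d-4})$ on
the real axis, the system can be chosen smooth.
\end{thm}

The theorem is the union of propositions \ref{prop:qubit}, \ref{prop:direct},
\ref{prop:decay} and \ref{prop:nodecay}.

\medskip\noindent Remarks:
\begin{enumerate}
\item Every response is real analytic at all $\EF\neq0$. For $d\ge2$ the region
$\Omega_c$ corresponds, near zero field, to a cusp
$|\imag\EF|<c'|\real\EF|^{d+1}$. The bounds are uniform in the volume, the state
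and the final scaled time $s\le1$. They therefore pass to current densities, and
to their integrals over $s$, which give the transported charge of \cite{AK}
divided by $\tau$.

\item The theorem also holds for lattice fermions with finitely many orbitals per
site, with $h_z$ and $I$ even. The proof of necessity is unchanged. For the
converse, represent each qubit by one electron in two orbitals.

\item Let $d\ge2$, and let $\zeta_k\to\infty$ be any distinct points of the upper
half plane outside $\Omega_c$. If $c_k>0$ decrease fast enough, then
\[
 f(\tau)=e^{-\tau^2}\sum_kc_k\Big(\frac1{\tau-\zeta_k}+\frac1{\tau-\bar\zeta_k}\Big)
\]
is bounded in $\Omega_{c/2}$. It is thus the response of a smooth system, and
its poles accumulate at $\EF=0$.

\item A non-zero bounded function $F$ of exponential type satisfies
$\int\langle x\rangle^{-2}\log|F(x)|\,dx>-\infty$ \cite{Boas}. So for $d=0$ a
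non-constant response cannot approach a limit as fast as $e^{-c/\EF}$. The two
prototypes $\exp(-c/\EF^2)$ and $\sin(c/\EF^2)$ mentioned in \cite{AK} are not in
$\CC_0$. Both are responses in every dimension $d\ge1$.
\end{enumerate}

Throughout, ``of type $\sigma$'' means entire and of exponential type at most
$\sigma$, and $\sinc t=(\sin t)/t$. The constants $c,C$ may change from line to
line. If $F$ is of type $\sigma$ and $k\ge0$ is an integer, the
Phragm\'en--Lindel\"of theorem \cite{Boas}, applied to $F/\tau^k$, gives
\begin{equation}\label{eq:PL}
 |F(\tau)|\le M|\tau|^k\ \text{ on }\R\quad\Longrightarrow\quad
 |F(\tau)|\le M|\tau|^ke^{\sigma|\imag\tau|}\ \text{ on }\mathbb{C}.
\end{equation}

\section{Bounded Hamiltonians}\label{sec:bounded}

The case $d=0$ follows from two classical factorization theorems. It is a
continuous analogue of the characterization of composite pulses by Low, Yoder
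and Chuang \cite{LYC}, and we use it again in section \ref{sec:nodecay}. Let
$X,Z$ be the Pauli matrices, with $Z\ket0=\ket0$.

\begin{prop}\label{prop:qubit}
If $\norm{H(s)}\le\sigma/2$, the response is of type $\sigma$. Conversely, let
$f$ be of type $\sigma$, with $-1\le f\le1$ on $\R$. Then $f$ is the response of
one qubit, with $I=Z$, a pure initial state, and a traceless $H(s)$ of norm at
most $\sigma/2$.
\end{prop}

\begin{proof}
The Dyson series gives the first statement. For the second we use Akhiezer's
theorem \cite[Theorem 7.5.1]{Boas}: a function of type $\sigma$ that is bounded
and non-negative on $\R$ equals $aa^*$, where $a$ is of type $\sigma/2$ and
$a^*(\tau)=\overline{a(\bar\tau)}$. Write $(1+f)/2=aa^*$ and $(1-f)/2=bb^*$, and
put
\[
 M=\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix},\qquad
 \Theta(\tau)=e^{-i\sigma\tau/2}M(\tau)M(0)^{-1}.
\]
Then $\Theta$ is entire, unitary on $\R$, and $\Theta(0)=1$. By (\ref{eq:PL}) it
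is a contraction in the lower half plane. Potapov's theorem \cite{Potapov} says
that a matrix function with these four properties is the value at some $s=L$ of
the solution of $i\partial_s\Theta=\tau K(s)\Theta$ that starts at $1$, where
$K(s)\ge0$ is measurable and has trace one. Since $\det M=1$, comparison of
determinants gives $L=\sigma$. The Hamiltonian
$H(s)=\sigma(K(\sigma s)-\frac12)$ generates $M(\tau)M(0)^{-1}$. In the initial
state $M(0)\ket0$ the response is $|a|^2-|b|^2=f$.
\end{proof}

\section{Analyticity for Infinitely Many Particles}\label{sec:direct}

\begin{prop}\label{prop:direct}
For $d\ge1$ every response belongs to $\CC_d$.
\end{prop}

\begin{proof}
We use the Lieb--Robinson bound \cite{LR,NSY} in the following form. Let $A$ act
within distance $\rho$ of a site. Let two Hamiltonians of the form
(\ref{eq:schr}) differ by $k$ terms, whose centres are further than $2\rho p$
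from that site. For real $\tau$, the two Heisenberg evolutions of $A$ then differ
in norm by at most
\begin{equation}\label{eq:LR}
 2Jk\,\norm A\,|\tau|\,\frac{(v|\tau|)^p}{p!},\qquad v=2J(4\rho+1)^d .
\end{equation}
This is Duhamel's formula combined with the usual commutator iteration, stopped
after $p$ steps. We may assume $\norm I\le1$. Note that $f_Y$ is of type
$2J|Y|$, and write $y=\imag\tau$.

For $d=1$ let $Y_p=[-2\rho p,2\rho p]$. By (\ref{eq:LR}) and (\ref{eq:PL}),
\[
 |f_{Y_{p+1}}(\tau)-f_{Y_p}(\tau)|\le C|\tau|\frac{(v|\tau|)^p}{p!}e^{C(p+1)|y|}.
\]
Summation over $p$ gives (\ref{eq:classes}).

For $d\ge2$ divide $\Z^d$ into cubic blocks of side $\ell=2\rho p$, and let $B_0$
be the block containing the origin. For a finite set $S$ of blocks put
\[
 F_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}f_{\cup S'} .
\]
Then $f_Y$ is the sum of the $F_S$ with $\cup S\subset Y$, whenever $Y$ is a
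union of blocks. Call blocks adjacent if they touch, possibly at a corner. The
terms in a component of $S\cup\{B_0\}$ that does not contain $B_0$ commute with
$I$ and with all the other terms. So $F_S=0$ unless $S\cup\{B_0\}$ is connected,
and there are at most $C^q$ such sets with $|S|=q$.

In such a set choose greedily $t\ge9^{-d}q-1$ blocks $B_1,\dots,B_t$, so that
$B_0,\dots,B_t$ are at mutual distance at least $5$ in block units. Fix which of
the other blocks of $S$ belong to $S'$, and let $\epsilon_i\in\{0,1\}$ record
whether $B_i$ does. Let $K_i$ be the sum of the terms present whose centres lie
in $B_i$ or an adjacent block. The $K_i$ and $I$ have disjoint supports. Hence
the evolved observable is $W^\dagger IW$, where $W$ is the evolution in the
interaction picture with respect to $\sum_iK_i$. (This way of using the
interaction picture goes back to Osborne \cite{Osborne}.)

Each remaining term can meet the support of at most one $K_i$, and its centre is
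further than $\ell$ from $B_i$. The generator of $W$ therefore has the form
$G(s)+\sum_i\epsilon_iD_i(s)$, with self-adjoint $G$ and $D_i$ that do not depend
on $\epsilon$. By (\ref{eq:LR}),
\[
 \norm{D_i(s)}\le C\ell^{2d}|\tau|\,(v|\tau|)^p/p! .
\]
Let $\epsilon$ range over $[0,1]^t$. The alternating sum over the corners is the
integral of $\partial_{\epsilon_1}\cdots\partial_{\epsilon_t}(W^\dagger IW)$. By
Duhamel's formula and unitarity, this derivative has norm at most
$\prod_i2|\tau|\sup_s\norm{D_i(s)}$. We sum over the choices for the other blocks
and apply (\ref{eq:PL}). This gives, for all complex $\tau$,
\[
 |F_S(\tau)|\le2^q\Big(C\ell^{2d}|\tau|^2\frac{(v|\tau|)^p}{p!}\Big)^te^{2J\ell^dq|y|}.
\]

Let $T\ge1$ and $p=\lceil BT\rceil$, with $B$ a large constant. For $|\tau|<T$
the bracket is at most $e^{-p}$. If also $|y|<cT^{1-d}$ with $c$ small, then
$2J\ell^d|y|\le9^{-d}p/2$, and
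\[
 \sum_S|F_S(\tau)|\le e^p\sum_{q\ge0}\big(Ce^{-9^{-d}p/2}\big)^q\le Ce^{BT}.
\]
So $f$ extends holomorphically to this convex region. The extensions for
different $T$ agree, and $T=2\langle\real\tau\rangle$ gives (\ref{eq:classes}).
\end{proof}

\section{A Model of Growing Clusters}\label{sec:clusters}

From now on $d\ge1$. In this section we build a smooth Hamiltonian that depends
on a single large coupling constant $b$. Constants written $C_b$ may depend on
$b$, and the others do not. Each site carries a bounded number of qubits, which
we think of as layers. We call $\ket0$ empty and $\ket1$ occupied, and we write
$N$ for the projection on $\ket1$.

\subsection{Wires}

A \emph{wire} of length $L$ is a row of qubits $1,\dots,L$ along a coordinate
direction, preceded by a qubit $0$ called its source. Its Hamiltonian is
\[
 K=\sum_{j=1}^La_jN_{j-1}X_j(1-N_{j+1}),\qquad N_{L+1}=0 .
\]
This is the unary clock of \cite{KSV}. Let $\xi_j$ be the state of the wire in
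which exactly the first $j$ qubits are occupied. If the source is empty, then
$K\xi_0=0$. If it is occupied, $K$ acts on the span of the $\xi_j$ as the Jacobi
matrix with zero diagonal and off-diagonal entries $a_j$.

A finite wire has \emph{rate} $\theta$ if $a_j=\theta\sqrt{j(L+1-j)}$. These are
the couplings of \cite{CDEL}, and they are at most $L\theta$. The Jacobi matrix
is then $\theta\sum X$ on the symmetric subspace of $L$ qubits. It has norm
$L\theta$, and
\begin{equation}\label{eq:binomial}
 e^{i\tau K}\xi_0=\sum_j\binom Lj^{1/2}(\cos\theta\tau)^{L-j}(i\sin\theta\tau)^j\,\xi_j .
\end{equation}

The \emph{trunk} is an infinite wire along the positive first axis, with
$a_j=b$. Its source, at the origin, is the \emph{root}.

\begin{lemma}\label{lem:trunk}
Let $u\in L^2(\R)$ be of type $b$, with a zero of order at least $R\ge0$ at the
origin. Then $u(\tau)=\langle\eta,e^{i\tau K}\xi_0\rangle$ for a vector $\eta$
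of the trunk in which the first $R$ qubits are occupied, with
$\norm\eta\le C_b\norm u_2$.
\end{lemma}

\begin{proof}
The Jacobi matrix is multiplication by $\lambda$ in $L^2(\mu)$, where $\mu$ is
the semicircle law on $[-2b,2b]$, and $\xi_j$ is the orthonormal polynomial of
degree $j$. By the Paley--Wiener theorem
$u(\tau)=\int_{-b}^be^{i\lambda\tau}\hat u(\lambda)\,d\lambda$. Take
$\bar\eta=\hat u/\mu'$. The zero of $u$ makes $\eta$ orthogonal to the
polynomials of degree less than $R$.
\end{proof}

\subsection{The Hamiltonian}

For each pair $1\le\ell\le n$ of powers of two we define a \emph{module}. It has
a position $R$ on the trunk and at least $(n/2)^d$ \emph{marked} qubits. If
$d=1$, we take $R=n$ and mark the first $n$ qubits of the trunk.

If $d\ge2$, the module occupies a translate of $[0,n]^d$ whose corner is the
trunk qubit $R$. Order the pairs by the value of $n(n/\ell)^{1/2}$, and allot
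them consecutive intervals of $2n$ sites on the axis. The cubes are disjoint.
Summing the lengths first at fixed $n/\ell$, and then over $n/\ell$, we find
\begin{equation}\label{eq:R}
 R\le Cn(n/\ell)^{1/2}.
\end{equation}
The module has two parts, which we describe in coordinates relative to the
corner.

The \emph{skeleton} is a hierarchical tree, in the spirit of \cite{Bouch}. At
first the corner is the only node. For $p=\log_2(n/\ell)-1,\dots,0$, and for each
$p$ for $a=1,\dots,d$, perform the following step $(p,a)$. From every node draw
a wire of length $2^p\ell$ and rate $4^{-p}/\ell$ in direction $a$, unless
earlier wires of the skeleton already cover it. In either case its end point
becomes a node.

The wires drawn are disjoint. Indeed, the $a$-th coordinates along a new wire are
not divisible by $2^{p+1}\ell$, so it misses the earlier wires in other
directions. An earlier wire in direction $a$ runs between multiples of
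$2^{p+1}\ell$, so it either contains the new wire or misses it. At the end the
nodes are the points of $\ell\Z^d\cap[0,n)^d$. The wires of length $2^p\ell$
contain at most $n^d(2^p\ell)^{1-d}$ qubits in all.

If $\ell=1$, we mark the nodes. If $\ell\ge2$, we attach to each node a
\emph{comb}, made of wires of length $\ell$ and rate $1/\ell$. One wire leaves
the node in direction $1$. From each of its first $\ell/2$ qubits a wire leaves
in direction $2$, and so on up to direction $d$. Each direction uses a new layer.
We mark the first $\ell/2$ qubits of the wires in direction $d$. A comb has at
most $d\ell^{d-1}$ wires and $(\ell/2)^d$ marked qubits.

Every wire, including the trunk, has a \emph{switch}. This is an extra qubit
whose $N$ multiplies the first term of $K$. There is also a field term
$b\sum_q\varepsilon_qN_q$, where $q$ runs over the qubits of all wires, and
$\varepsilon_q\in\{-1,0,1\}$ is set by two more switches next to $q$. All switches
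are conserved, so the initial state decides which terms act.

These terms are turned on in stages. Each stage is multiplied by a smooth bump
function of $s$ with integral one, and the bumps have disjoint supports. In the
order in which they act in $U^\dagger$, which is the reverse of the physical
order, the stages are:
\begin{enumerate}
\item the trunk;
\item the steps $(p,a)$ of all skeletons, with $p$ decreasing from $\infty$ to
$0$ and, for each $p$, with $a=1,\dots,d$;
\item the directions $1,\dots,d$ of all combs;
\item the field.
\end{enumerate}
The terms of step $(p,a)$ have norm at most $2^{-p}$. We give this step a time
interval of length $c(1+p)^{-2}$, and then the Hamiltonian is smooth.

Take $k$ independent copies of the model, and let $A_\tau$ be the evolution of
the product $A$ of the operators $X$ at their roots. For $f:\R\to\mathbb{C}$ let
$\norm f_{(k)}$ be the least norm of a linear functional $\phi$ with
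$f(\tau)=\phi(A_\tau)$, or infinity if there is none. Tensor products give
\[
 \norm{fg}_{(k+k')}\le\norm f_{(k)}\norm g_{(k')} .
\]
By the Hahn--Banach theorem, $\norm f_{(k)}\le M$ if and only if
$|\sum c_if(\tau_i)|\le M\norm{\sum c_iA_{\tau_i}}$ for all finite sums. Hence
the triangle inequality holds for series and integrals that converge pointwise
in $\tau$. We write $\norm f_*=\norm f_{(3)}$.

\begin{lemma}\label{lem:norm}
A real function with $\norm f_*<\infty$ is the response of a smooth system.
\end{lemma}

\begin{proof}
Since $A_\tau$ is self-adjoint, we may replace $\phi$ by its Hermitian part. This
is $c_+\omega_+-c_-\omega_-$, with states $\omega_\pm$ and $c_\pm\ge0$. Add an
idle qubit and take $I=(c_++c_-)A\otimes Z$. As the state take the mixture, in
the proportions $c_+:c_-$, of $\omega_+$ with $Z=1$ and $\omega_-$ with $Z=-1$.
\end{proof}

\subsection{Amplitudes}

Fix the switches, and let $\Psi_0$ be the state in which all other qubits are
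empty. It is stationary. So, in one copy,
$\langle\eta,A_\tau\Psi_0\rangle=\langle\eta,U^\dagger X\Psi_0\rangle$, which is
the amplitude for an occupied root to grow into $\eta$. The limit of infinite
volume causes no difficulty, since the truncated Jacobi matrices of the trunk
converge strongly. With all switches off we get $\norm1_{(1)}\le1$. Thus
$\norm f_{(k)}$ does not increase with $k$.

Let $T_0\ge2$ be a constant, to be chosen later. A \emph{tuning} is a real number
$T$ with $|T|\ge T_0$ or $T=1$. Given $T$, let $\ell$ be the power of two with
$\ell\le|T|<2\ell$. For $n=\ell,2\ell,4\ell,\dots$ switch on only the trunk and
the module $(\ell,n)$. Choose a target vector for each wire as follows.
\begin{itemize}
\item For the trunk, use lemma \ref{lem:trunk} with
\[
 u(\tau)=\frac{(\sin\theta\tau)^{R+1}}{\theta\tau},\qquad
 \theta=\frac\pi{2|T|}\Big(\frac\ell n\Big)^2 .
\]
By (\ref{eq:R}), $u$ is of type $\kappa$ for a constant $\kappa=\kappa(d)\ge1$.
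We require $b\ge\kappa$. Also $\norm u_2\le(\pi/\theta)^{1/2}\le2n$.
\item For a wire of the skeleton with length $L$ and rate $\theta$, take
$i^L\xi_L$. The amplitude is $(\sin\theta\tau)^L$.
\item For a wire of a comb, take $\Pi e^{iTK}\xi_0$, where $\Pi$ projects on the
$\xi_j$ with $j\ge\ell/2$.
\end{itemize}
Later stages involve a wire only through the operators $N$ of its sources and
marked qubits, and these equal one on its target. The total amplitude therefore
factorizes. We write it as
\[
 w_n(\tau)=u_1(\tau)\cdots u_m(\tau),
\]
with one factor for each wire, in the order of the stages. There are
$m\le Cn^d/\ell$ factors. Each is of type $\kappa$ and bounded by one on $\R$,
and none depends on $b$.

We can switch off all the wires after a given one. We can also keep them all and
switch on the field at some marked qubits. With
$\Lambda_n=b\lceil(n/2)^d\rceil$, this gives
\begin{equation}\label{eq:carrier}
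 \norm{u_1\cdots u_i}_{(1)}\le C_bn,\qquad
 \norm{w_ne^{i\lambda\tau}}_{(1)}\le C_bn\quad(\lambda\in b\Z,\ |\lambda|\le\Lambda_n).
\end{equation}

We use these amplitudes to expand the Cauchy kernel, in the manner of Newton's
interpolation series. Put $w_{\ell/2}=1$ and $\Lambda_{\ell/2}=0$, and define
\[
 P_n(\tau,\zeta)=\frac{w_n(\tau)}{w_n(\zeta)}e^{i\Lambda_n(\zeta-\tau)},\qquad
 Q_n=\frac{P_{n/2}-P_n}{\zeta-\tau}.
\]
The function $Q_n$ is holomorphic in $\zeta$ away from the zeros of
$w_{n/2}w_n$, including at $\zeta=\tau$. Since $P_{\ell/2}=1$,
\begin{equation}\label{eq:newton}
 \frac1{\zeta-\tau}=Q_\ell+Q_{2\ell}+\dots+Q_n+\frac{P_n}{\zeta-\tau}.
\end{equation}

\begin{lemma}\label{lem:Q}
For $\zeta=x+iy$ with $y\ge0$,
\[
 \norm{Q_n(\cdot,\zeta)}_*\le C_b\,n^{d+2}\,
 \frac{\exp\big((Cn^d/\ell-\Lambda_{n/2})\,y\big)}{|w_{n/2}(\zeta)\,w_n(\zeta)|}.
\]
\end{lemma}

\begin{proof}
We have
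\[
 \frac{w_n(\zeta)-w_n(\tau)}{\zeta-\tau}=\sum_i(u_1\cdots u_{i-1})(\tau)\,
 \frac{u_i(\zeta)-u_i(\tau)}{\zeta-\tau}\,(u_{i+1}\cdots u_m)(\zeta).
\]
The middle factor is of type $\kappa$ in $\tau$. By (\ref{eq:PL}) and Bernstein's
inequality it is at most $e^{\kappa y}\min(\kappa,2/|\tau-x|)$ on $\R$, so its
$L^2$ norm is at most $Ce^{\kappa y}$. The trunk of a second copy realizes it.
By (\ref{eq:carrier}), the left side therefore has $\norm\cdot_{(2)}$ at most
$C_bn^{d+1}\exp(Cn^dy/\ell)$. The same bound holds for $w_{n/2}$.

Write $P_{n/2}=WE$ and $P_n=W'E'$, where $W,W'$ are the ratios of amplitudes and
$E,E'$ the exponentials. Then
\[
 P_{n/2}-P_n=WE\,(1-W')-W'E\,(1-W)+W'(E-E').
\]
Divide by $\zeta-\tau$. In the first two terms, one copy realizes $WE$ or $W'E$,
with the gain $|e^{i\Lambda_{n/2}\zeta}|=e^{-\Lambda_{n/2}y}$. The other two
copies realize the difference quotient. In the third term
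\[
 \frac{E-E'}{\zeta-\tau}=-i\sum_\lambda e^{i\lambda(\zeta-\tau)}
 \int_0^be^{it(\zeta-\tau)}\,dt ,
\]
where $\lambda$ runs over the at most $n^d$ points of
$b\Z\cap[\Lambda_{n/2},\Lambda_n)$. The integral is of type $b$ in $\tau$, with
$L^2$ norm at most $\sqrt{2\pi b}$. Now use lemma \ref{lem:trunk},
(\ref{eq:carrier}) and $|w_{n/2}(\zeta)|\le\exp(Cn^dy/\ell)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Given $B$, let $T_0$ be large enough. For $|T|\ge T_0$ and $\zeta$ in
\[
 D_T=\{\zeta:\ |\zeta-T|\le B|T|^{3/2-d},\ 0\le\imag\zeta\le1\}
\]
we have $|w_\ell(\zeta)|\ge c$. If $d\ge2$, then also, for all $n\ge\ell$,
\begin{equation}\label{eq:lower}
 |w_n(\zeta)|\ge\exp(-Cn^d\ell^{1-d}).
\end{equation}
For $d\ge2$ and $T=1$, (\ref{eq:lower}) holds on each compact subset of the open
upper half plane, with $C$ depending on the subset.
\end{lemma}

\begin{proof}
Consider a wire of a comb. Since $\sin^2(T/\ell)\ge0.7$, formula
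(\ref{eq:binomial}) and Hoeffding's inequality give
$\norm{(1-\Pi)e^{iTK}\xi_0}\le e^{-c\ell}$. On $D_T$ its amplitude is therefore
\[
 \cos^\ell\big((\zeta-T)/\ell\big)+O(e^{-c\ell})=1+O(B^2\ell^{2-2d})+O(e^{-c\ell}).
\]
A comb has $O(\ell^{d-1})$ wires and occurs only for $d\ge2$. So for large $T_0$
each comb contributes a factor of modulus at least $\frac12$. For $n=\ell$ there
is no skeleton and at most one comb. The trunk then contributes
$|\cos\theta(\zeta-T)|^{R+1}/|\theta\zeta|\ge c$, because
$(R+1)|\theta(\zeta-T)|^2\le CB^2$. This proves the first statement.

For general $n$ we add up the contributions to $-\log|w_n|$, using
$|\sin\theta\zeta|\ge|\sin\theta x|$. The combs contribute at most
$(n/\ell)^d\log2$. On $D_T$ we have $\frac12\le|x|/\ell\le\frac52$, so the sine
belonging to step $(p,a)$ has modulus at least $4^{-p}/10$. The skeleton thus
contributes at most
\[
 Cn^d\ell^{1-d}\sum_{p\ge0}(1+p)2^{-p(d-1)}\le Cn^d\ell^{1-d}.
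\]
For the trunk, $|\sin\theta\zeta|\ge(\ell/n)^2/5$ and $|\theta\zeta|\le C$. By
(\ref{eq:R}) it contributes at most
$C\ell(n/\ell)^{3/2}(1+\log(n/\ell))\le C\ell(n/\ell)^d$. For $T=1$ there are no
combs, and the same count works with $|\sin\theta\zeta|\ge\theta y$.
\end{proof}

\section{Responses that Decay at Weak Fields}\label{sec:decay}

For $d\ge2$, the logarithm of the cost of growing a cluster of volume $n^d$ is
$O(n^d\ell^{1-d})$. On the boundary of $\Omega_c$ the field gives a gain of the
same order multiplied by $b$. This is why (\ref{eq:newton}) converges there for
large $b$.

\begin{prop}\label{prop:decay}
Let $f\in\CC_d$ be $O(|\tau|^{-d-4})$ on $\R$. Then $\norm f_*<\infty$ for large
$b$. In particular, $f$ is the response of a smooth system.
\end{prop}

\begin{proof}
\emph{Localization.} For $d=1$ let $\Gamma$ be the line $y=1$. For $d\ge2$ let
it be the upper boundary of $\Omega_c$, where $c\le\frac12$ is so small that $f$
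is holomorphic beyond it. Orient $\Gamma$ from left to right. Between $\Gamma$
and its mirror image, $|f(\zeta)|\le Ce^{C|x|}$. Put
\[
 \varphi(\zeta)=\zeta(1+\zeta^2)^{(d-1)/2},\qquad
 f_k(\zeta)=\frac{f(\zeta)}{\sqrt\pi}\int_k^{k+1}e^{-(\varphi(\zeta)-t)^2}dt,\qquad k\in\Z .
\]
Then $f=\sum_kf_k$ on $\R$. Let $T_k\in\R$ solve $\varphi(T_k)=k$, so that
$|T_k|\sim|k|^{1/d}$. It suffices to show, for one large $b$, that every
$\norm{f_k}_*$ is finite and that
\begin{equation}\label{eq:goal}
 \norm{f_k}_*\le C_b|T_k|^{-d-1/2}\qquad\text{for }|T_k|\ge T_0 .
\end{equation}

Write $v=\varphi(x)-k$. Between $\Gamma$ and its mirror image
$|\varphi(\zeta)-\varphi(x)|\le C$. Also $|x-T_k|\le|v|$, because $\varphi'\ge1$
on $\R$. Hence
\begin{equation}\label{eq:gauss}
 |f_k(\zeta)|\le Ce^{C|x|-v^2/2}\le Ce^{C_1|T_k|}.
\end{equation}
For a large constant $B_1$ it follows that
\begin{equation}\label{eq:far}
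 |f_k(\zeta)|\le Ce^{-|T_k|-|x|}\qquad\text{if }|v|\ge B_1|T_k|^{1/2}.
\end{equation}
Since $f_k$ is real on $\R$, Cauchy's formula reads
\[
 f_k(\tau)=-\frac1\pi\imag\int_\Gamma\frac{f_k(\zeta)}{\zeta-\tau}\,d\zeta,\qquad\tau\in\R .
\]
Complex conjugation preserves $\norm\cdot_*$, so we only need to bound the norm
of the integral.

\emph{The first term.} Let $\gamma_k$ be the arc of $\Gamma$ on which
$|v|\le B_1|T_k|^{1/2}$. Take $B=2^dB_1$ and then $T_0$ large. For
$|T_k|\ge T_0$ use the tuning $T=T_k$. Since $\varphi'(x)\ge|x|^{d-1}$, the
region between $\gamma_k$ and the real axis lies in $D_T$. There
$y\le C\ell^{1-d}$, so lemmas \ref{lem:Q} and \ref{lem:lower} give
\begin{equation}\label{eq:Qell}
 \norm{Q_\ell(\cdot,\zeta)}_*\le C_b|T|^{d+2}.
\end{equation}
Deform $\gamma_k$ into two vertical segments and a real interval of length
$O(|T|^{3/2-d})$. On the segments use (\ref{eq:far}), and on the interval use the
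decay of $f$. We obtain
\begin{equation}\label{eq:first}
 \Big\Vert\int_{\gamma_k}f_kQ_\ell\,d\zeta\Big\Vert_*\le C_b|T|^{-d-1/2}.
\end{equation}

\emph{The other terms for $d\ge2$.} Let $|T|\ge T_0$ and
$\zeta\in\Gamma\cap D_T$, or let $T=1$ and $\zeta\in\Gamma$ with $|x|\le T_0$. In
both cases $y$ is comparable to $\ell^{1-d}$. For $n\ge2\ell$ we have
$\Lambda_{n/2}\ge4^{-d}bn^d$. Given any $M$, lemma \ref{lem:Q} and
(\ref{eq:lower}) therefore show that, for large $b$,
\[
 \norm{Q_n(\cdot,\zeta)}_*\le C_bn^{d+2}\exp(-Mn^d\ell^{1-d})\le C_bn^{d+2}e^{-Mn},
 \qquad n\ge2\ell .
\]
Likewise $P_n(\tau,\zeta)\to0$ for real $\tau$. With $M=C_1+2$, (\ref{eq:newton})
gives
\begin{equation}\label{eq:tail}
 \Big\Vert\frac1{\zeta-\tau}-Q_\ell\Big\Vert_*\le C_be^{-(C_1+1)|T|}.
\end{equation}

For an arbitrary $\zeta\in\Gamma$ take $T=x$ if $|x|\ge T_0$, and $T=1$
otherwise. The bound (\ref{eq:Qell}) holds for these tunings too, by the same two
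lemmas. So
\[
 \norm{(\zeta-\tau)^{-1}}_*\le C_b\langle x\rangle^{d+2},\qquad\zeta\in\Gamma .
\]
With (\ref{eq:gauss}), this shows that every $\norm{f_k}_*$ is finite. With
(\ref{eq:far}), it bounds the contribution of $\Gamma\setminus\gamma_k$ by
$C_be^{-|T_k|}$. On $\gamma_k$ we use $T=T_k$ and combine (\ref{eq:gauss}),
(\ref{eq:first}) and (\ref{eq:tail}). This proves (\ref{eq:goal}).

\emph{The other terms for $d=1$.} Now $T_k=k$ and $v=x-k$. Use $T=k$ if
$|k|\ge T_0$, and $T=1$ otherwise, on the whole of $\Gamma$. Here
$w_n=(\sin\theta\zeta)^{n+1}/(\theta\zeta)$ has only real zeros, and $f_k$ has
Gaussian decay in horizontal strips. After inserting (\ref{eq:newton}) we may
therefore move the integral containing $Q_n$ or $P_n$ to the line
\[
 y=y_n=1+\epsilon\log(n/\ell).
\]
Choose $\epsilon>0$ so small that the factor $e^{Cy_n}$ in (\ref{eq:classes}) is
$O((n/\ell)^{1/4})$. Let $|k|\ge T_0$. On this line
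\[
 \log|f_k|\le C(\ell+|v|+y_n)(n/\ell)^{1/4}+y_n^2-v^2/2\le Cn-v^2/4 .
\]

We claim that on the same line
\[
 -\log|w_n(\zeta)|\le Cny_n+v^2/20 ,
\]
and likewise for $w_{n/2}$. First, $\log|\theta\zeta|\le Cy_n+v^2/40$. If
$|v|\le|T|/2$, then $|\sin\theta\zeta|\ge(\ell/n)^2/5$, which gives the claim.
Otherwise $|v|>\ell/2$ and $|\sin\theta\zeta|\ge\theta\ge(\ell/n)^2/(2\ell)$. The
additional cost is $(n+1)\log\ell$. It is at most $4n\log(n/\ell)$ if
$n\ge\ell^{3/2}$, and at most $2\ell^{3/2}\log\ell\le C+v^2/40$ if not. This
proves the claim. The constants in these bounds do not depend on $B_1$ or $T_0$.
For the finitely many $|k|<T_0$ we have $\ell=1$ and $|\sin\theta\zeta|\ge\theta$,
and the same bounds hold with an additive constant.

By lemma \ref{lem:Q}, the integral containing $Q_n$, for $n\ge2\ell$, has norm at
most $C_bn^3\exp((C-b/4)ny_n)$. For large $b$ these norms sum to at most
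$C_be^{-|T|}$, and the integral containing $P_n$ tends to zero. For $n=\ell$ the
integrand has norm at most $C_b\exp(C\ell-v^2/5)$, so every $\norm{f_k}_*$ is
finite. If $B_1$ was chosen large enough, $\Gamma\setminus\gamma_k$ contributes
at most $C_be^{-|T|}$ to this last integral. Together with (\ref{eq:first}), this
proves (\ref{eq:goal}).
\end{proof}

\section{Responses that Do Not Decay}\label{sec:nodecay}

It remains to approximate an arbitrary $f\in\CC_d$ by a response, with an error
that decays. The approximating system measures $\tau$ and then looks up
$f(\tau)$ in a table. We need three lemmas.

\begin{lemma}\label{lem:approx}
Let $f\in\CC_d$. For every $n\ge1$ there is a function $g_n$ of type $Cn^d$, real
and bounded by $C$ on $\R$, with $|f-g_n|\le Ce^{-n}$ on $[-3n,3n]$.
\end{lemma}

\begin{proof}
Choose $a=cn^{1-d}\le\frac18$ so that $f$ is holomorphic and bounded by $Ce^{Cn}$
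for $|x|\le4n$, $|y|\le a$. Let $M=\lceil Bn\rceil$ and $\Lambda=2M/a$, and put
\[
 S(t)=\sinc^M(t/a),\qquad
 V(t)=\frac1\Lambda\int_\Lambda^{2\Lambda}\frac{\sin\lambda t}{\pi t}\,d\lambda,\qquad
 g_n=f*(VS).
\]
The $L^1$ norm of the de la Vall\'ee Poussin kernel $V$ is an absolute constant.
So $g_n$ is bounded uniformly in $n$, and it is of type $5M/a$. The region
$|t|\ge8a$ contributes $O(8^{-M})$ to the convolution.

For $|t|\le8a$ split $\sin\lambda t$ into exponentials. Move them to the upper and
lower halves of the boundary of the rectangle $|\real t|\le8a$,
$|\imag t|\le a$. The residue at $t=0$ is $f(\tau)$. On the vertical sides
$|S|\le e^{-M}$. On the horizontal sides $|S|\le e^M$ and the exponential is at
most $e^{-2M}$. The error is thus $O(e^{Cn-M})$, and we take $B$ large.
\end{proof}

For an integer $m\ge1$ and $r=0,\dots,2m-1$ let
\[
 p_r(t)=\frac1{2m^2}\Big|\sum_{j=0}^{m-1}e^{ij(t-\pi r/m)}\Big|^2 .
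\]
This is the probability of the outcome $r$ in phase estimation \cite{CEMM}, when
the Fourier transform on $\Z_{2m}$ is applied to
$m^{-1/2}\sum_{j<m}e^{ijt}\ket j$.

\begin{lemma}\label{lem:table}
Let $g$ be of type $\sigma<m/4$, with $-\frac12\le g\le\frac12$ on $\R$. Then
$g=\sum_rp_r\,g^{(r)}$, where each $g^{(r)}$ is of type $1$ and
$-1\le g^{(r)}\le1$ on $\R$.
\end{lemma}

\begin{proof}
The Fej\'er kernel $F_m(t)=(1-\cos mt)/(\pi mt^2)$ is a probability density with
Fourier transform $(1-|\lambda|/m)_+$. On bounded functions of type $\sigma$ the
operator $1-F_m*$ equals $\frac14(1-F_{m/4}*)$, so its norm is at most $\frac12$.
A Neumann series gives a real $\tilde g$ of type $\sigma$ with $|\tilde g|\le1$
and $g=F_m*\tilde g$.

The integrand of this convolution is of type $5m/4<2m$. With $t_l=\pi l/m$,
Poisson's formula gives
\[
 g(t)=\frac\pi m\sum_{l\in\Z}\tilde g(t_l)F_m(t-t_l)
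 =\sum_{l\in\Z}\tilde g(t_l)\,p_0(t-t_l)\sinc^2\frac{t-t_l}2 .
\]
Let $g^{(r)}(t)$ be the sum of $\tilde g(t_l)\sinc^2\frac{t-t_l}2$ over
$l\equiv r$ modulo $2m$. The bound follows from
$\sum_{j\in\Z}\sinc^2(t-\pi j)=1$.
\end{proof}

The Hamiltonian may not depend on $\tau$, so our gates must work for a whole
range of $\tau$. We call $\frac12\le|\tau|/n\le\frac52$ the \emph{working range}
of $n$. In the rest of this section $\ell$ is a new length.

\begin{lemma}\label{lem:gates}
Let $\ell,n\ge1$ be integers. Each of the following gates can be implemented, up
to a global phase, with error $O(e^{-c\ell})$ throughout the working range, by
local terms of norm $O(1)$ acting for a scaled time $O(\ell/n)$:
\begin{enumerate}
\item a gate in $SU(2)$ on one qubit, possibly controlled by one or two nearby
qubits;
\item a controlled NOT between qubits at distance at most $\ell$ on a coordinate
line. This gate borrows an empty wire of length $8\ell$ and returns it empty,
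within the stated error.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply proposition \ref{prop:qubit} to $2\cos^{2\ell}(\tau/n)-1$. This function
equals $1$ at $\tau=0$, so the initial state is $\ket0$. The evolution
$V\in SU(2)$ thus has diagonal entries of modulus
$|\cos(\tau/n)|^\ell\le0.88^\ell$. For diagonal $D\in SU(2)$ it follows that
\[
 V^{-1}(DVD^{-1})=D^{-2}+O(e^{-c\ell}).
\]
This is the composite phase gate of \cite{TV}. Here $DVD^{-1}$ is generated by
the conjugated Hamiltonian, and $V^{-1}$ by the reversed and negated one. A
further conjugation gives any element of $SU(2)$. Multiplying the Hamiltonian by
the $N$ of the controls gives the controlled gates. In particular, a controlled
$iX$ followed by a phase gate on the control is a local controlled NOT.

For the second gate, make the control the source of a wire of length $8\ell$ and
rate $1/n$ that passes the target. In the working range
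$\sin^2(\tau/n)>0.22>\frac18$. By (\ref{eq:binomial}), an occupied control fills
the first $\ell$ qubits of the wire, up to an error $O(e^{-c\ell})$. An empty
control leaves the wire empty. Apply a local controlled NOT from the wire to the
target, and then undo the wire with $-K$, as in Bennett's method \cite{Bennett}.
\end{proof}

\begin{prop}\label{prop:nodecay}
Every $f\in\CC_d$ is a response.
\end{prop}

\begin{proof}
Let $n$ run over the powers of two from a large $n_0$ on. Put $m=n^d$, and let
$\ell$ be the power of two with $\log^2n\le\ell<2\log^2n$. Call a quantity
\emph{negligible} if it is $O((n+|\tau|)^{-k})$ for every $k$.

Fix a Schwartz probability density of type $1$. Let $\psi_n$ and $\chi_n$ be its
convolutions with the indicator functions of $n\le|t|<2n$ and of
$0.6n\le|t|\le2.4n$, respectively. Both are of type $1$ and take values in
$[0,1]$ on $\R$. The function $\chi_n$ is negligible outside the working range.
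On $0.9\le|\tau|/n\le2.1$ the function $1-\chi_n$ is negligible, and elsewhere
$\psi_n$ is. Finally, $1-\sum_n\psi_n$ decays faster than any power.

Let $\beta$ be a constant, and let $G_n$ be functions of type less than
$\beta m/4$ with values in $[-\frac12,\frac12]$ on $\R$. We choose them at the
end. By lemma \ref{lem:table},
\[
 G_n(\tau)=\sum_rp_r(\beta\tau)\,g^{(r)}(\beta\tau).
\]
We build a system with one initially empty \emph{axis qubit} at each site of the
first axis. For each $n$ it has a device in the cube
$[n,2n)\times[0,n)^{d-1}$. Divide this cube into blocks of side $\ell$, and call
one corner block the head. The evolution has three stages.

\emph{Stage 1.} The device has three kinds of active qubits.
\begin{itemize}
\item For each $i=0,\dots,\log_2m-1$ there is a group of $2^i$ probe qubits in
the state $(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$, as in \cite{GLM}. One qubit
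of each group, its leader, lies in the head. The others are spread over the cube,
at most one per site. The Hamiltonian $-\beta\sum N$ gives the group the relative
phase $2^i\beta\tau$.
\item There are $2m$ table qubits, two per site. By proposition
\ref{prop:qubit} we can drive qubit $r$ so that it ends up occupied with
probability $(1+g^{(r)}(\beta\tau))/2$.
\item At each axis site of the cube there is a guard qubit. In the same way, it
ends up occupied with probability $\chi_n(\tau)$.
\end{itemize}
The norms of all these terms are bounded independently of $n$.

\emph{Stage 2.} The device runs the following circuit, using a bounded number of
empty ancillas per site.
\begin{enumerate}
\item Apply Hadamard gates to the probes other than the leaders. Compute the
parity of these qubits for each group, first within each block and then at the
head. Apply $Z$ to a leader if its parity is odd. The leaders are now in the state
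$m^{-1/2}\sum_{j<m}e^{ij\beta\tau}\ket j$, unentangled with the rest.
\item Add an empty qubit and apply the Fourier transform on $\Z_{2m}$. The
register reads $r$ with probability $p_r(\beta\tau)$.
\item Copy $r$ to every block. Each block computes a bit, which is the value of
table qubit $r$ if that qubit lies in the block, and zero otherwise. Add these
bits at the head. The result is $1$ with probability $(1+G_n(\tau))/2$.
\item Copy the result to the axis sites of the cube. Apply $iX$ to each axis
qubit, controlled by the local copy and the local guard.
\end{enumerate}

We count the depth, with the gates of lemma \ref{lem:gates}. All registers have
$O(\log n)\le\ell$ bits. The work inside a block therefore takes a number of
neighbouring gates that is polynomial in $\ell$. Between blocks, we only have to
distribute or add up $O(\log n)$ bits along a spanning tree of depth at most
$dn/\ell$. Give each bit the same position in every block, so that each transfer
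is a controlled NOT of length $\ell$. Send the bits one step behind each other.
This takes $O(n/\ell+\log n)$ steps. In a step each block takes part in boundedly
many gates, so the step splits into boundedly many rounds with disjoint wires.

The total depth is $O(n/\ell)$, and the total scaled time is bounded
independently of $n$. The wires protrude from the cube by at most $8\ell\le n/4$.
We let consecutive $n$ use two alternating sets of layers, so that the devices
are independent.

In the working range the errors of all the gates add up to
$n^Ce^{-c\ell}$, which is negligible. Outside it, all guards are empty except
with probability $n\chi_n$, which is negligible too, and then the axis qubits stay
empty. So for every real $\tau$ the state of the axis qubits in $[n,2n)$ is
negligibly close, in trace norm, to a state that is diagonal in the occupation
basis and has mean occupation $\chi_n(1+G_n)/2$ at each site. It is diagonal
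because in the ideal circuit each axis qubit is a function of the occupations of
other qubits.

\emph{Stage 3.} The axis qubits evolve with nearest neighbour hopping of strength
$3$, and we observe $N$ at the origin. By the Jordan--Wigner transformation, the
expectation in a diagonal state is $\sum_zJ_z(6\tau)^2\langle N_z\rangle$, where
$J_z$ is the Bessel function. Multiplying $H$ by a constant fits the three stages
into $0\le s\le1$. The response is
\[
 \sum_nW_n\chi_n\frac{1+G_n}2,\qquad W_n(\tau)=\sum_{n\le z<2n}J_z(6\tau)^2,
\]
up to an error that decays faster than any power. Subtract the response of the
same construction with $-G_n$. We obtain a response $\tilde f$ that equals
$\sum_nW_n\chi_nG_n$ to the same accuracy.

\emph{Choice of $G_n$.} The function $W_n$ is of type $12$ and takes values in
$[0,1]$. Since $\sum_zJ_z(t)^2e^{i\lambda z}=J_0(2t\sin\frac\lambda2)$, the law of
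$z/t$ under the weights $J_z(t)^2$ tends to the arcsine law on $[-1,1]$ as
$|t|\to\infty$. In the working range, $W_n$ is the weight of a subinterval of
$[0,\frac23]$ of length at least $\frac1{15}$, with $t=6|\tau|$. Hence
$W_n\ge c$ there, if $n_0$ is large. With $g_n$ from lemma \ref{lem:approx}, put
\[
 G_n=\delta\,g_n\psi_n\sum_{i=0}^{\ell-1}(1-W_n)^i .
\]
This is of type $Cn^d$, which fixes $\beta$. The sum is at most $1/c$ in the
working range. Outside it the sum is at most $\ell$, and $\psi_n$ is negligible.
So $|G_n|\le\frac12$ for a small $\delta>0$ that does not depend on $n$. Moreover
\[
 W_n\chi_nG_n=\delta\,g_n\psi_n\chi_n\big(1-(1-W_n)^\ell\big),
\]
which differs negligibly from $\delta f\psi_n$.

It follows that $f-\tilde f/\delta$ decays faster than any power. It belongs to
$\CC_d$ by proposition \ref{prop:direct}, so it is a response by proposition
\ref{prop:decay}. Hence $f$ is a response.
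\end{proof}

This completes the proof of theorem \ref{thm:main}.

\section{Failure of the Converse for Smooth Drives}\label{sec:smooth}

The drive of the last section varies more and more rapidly far from the origin.
This is unavoidable, because a smooth system cannot store enough information in
its light cone. The argument is related to the bounds on quantum random access
codes \cite{Nayak}.

\begin{prop}
For every $d\ge1$, some $f\in\CC_d$ is not the response of any system whose terms
are bounded in $C^{d+2}[0,1]$ uniformly in $z$.
\end{prop}

\begin{proof}
Let $\epsilon_j$ be independent random signs, and put
\[
 f(\tau)=\sum_{j\ge1}\epsilon_j\sinc^2\big(\pi(\tau^{d+1}-j)\big).
\]
By (\ref{eq:PL}), $|f|\le\exp(2\pi|\imag\tau^{d+1}|)$, so $f\in\CC_d$. At
$\tau_j=j^{1/(d+1)}$ we have $f(\tau_j)=\epsilon_j$.

Fix a common bound $M$ on the dimension of a site, on $\rho$, on $\norm I$ and on
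the $C^{d+2}$ norms. Let $T$ be large and $k=\lfloor T^{d+1}\rfloor$. By
(\ref{eq:LR}) and Duhamel's formula, we change $I_\tau$ by at most $\frac12$, for
all $0\le\tau\le T$, if we do three things. We keep only the $O(T^d)$ terms within
distance $CT$ of the origin. We approximate each of them within $cT^{-d-1}$,
uniformly in $s$. We replace $I$ by an element of a fixed finite net.

Piecewise Taylor polynomials with rounded coefficients describe one approximate
term with $O(T^{(d+1)/(d+2)}\log T)$ bits. So there are only $e^{o(k)}$ resulting
families $I_1,\dots,I_k$ of evolved observables at $\tau_1,\dots,\tau_k$. Each
consists of Hermitian matrices of norm at most $M$ and dimension
$D=e^{O(T^d)}=e^{o(k)}$.

If $f$ is the response of such a system, one of these families satisfies
$\norm{\sum_j\epsilon_jI_j}\ge k/2$. For a fixed family, the inequality for matrix
Rademacher series \cite{Tropp} states that
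\[
 \mathbb{P}\Big(\Big\Vert\sum_j\epsilon_jI_j\Big\Vert\ge t\Big)\le2D\,e^{-t^2/(2kM^2)} .
\]
The probability that some family works is thus at most $e^{o(k)-k/(8M^2)}$, which
tends to zero. A countable union over $M$ shows that almost every $f$ has the
required property.
\end{proof}

\section{Conclusion}

At fixed scaled time, the responses of $d$-dimensional lattice systems with
bounded interactions of finite range are exactly the functions in $\CC_d$. One
part of the theorem of Avron and Kons survives the thermodynamic limit: there is
no phase transition at a finite field. The other part, that zero field is an
isolated singularity, survives in one dimension and fails in two or more. What
remains there is analyticity in a cusp of width $|\EF|^{d+1}$, with a bound
$e^{C/|\EF|}$.

The systems that prove the converse are engineered. They are not translation
invariant, and their initial states are not required to be ground states. We do
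not determine which functions in $\CC_d$ come from a homogeneous Hall system
started in a gapped ground state. Long range interactions and the limit
$s\to\infty$ are also outside the theorem. What the theorem does show is that any
further restriction on the response must come from some additional hypothesis on
the system.

\end{document}
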